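\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\JJ}{\mathcal J}
\newcommand{\KK}{\mathcal K}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[General projections]{Hilbert functions, regularity and lifting for general projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a general projection to $\PP^m$ of any reduced projective scheme has maximal rank up to a factor depending only on $m$. Up to such a factor, we also determine the Castelnuovo--Mumford regularity of a general isomorphic projection of any smooth variety. We prove a lifting theorem for varieties containing a general projection, which solves a problem of Chiantini, Farnik, Favacchio, Harbourne, Migliore, Szemberg and Szpond with the optimal exponent. These results are applied to geprofi sets in $\PP^4$.
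\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\CC$. For a projective scheme $V$ we denote by $H_V$ its Hilbert function, by $\alpha(V)$ the least degree of a hypersurface containing it, and by $\reg V$ the regularity of its ideal sheaf. Throughout, $\pi:\PP^n\dashrightarrow\PP^m$ is a general linear projection.

A general projection of a set can be more special than the set itself. Examples are the sets with unexpected cones \cite{HMNT} and the geproci sets \cite{CM,geproci}. Further examples are the \emph{$(b,d)$-geprofi sets} of \cite{geprofi}: sets of $bd$ points in $\PP^4$ whose general projection to $\PP^3$ is the intersection of a curve of degree $b$ with a surface of degree $d$. The same phenomenon occurs for curves. Hartshorne asked whether a general projection to $\PP^3$ of a projectively normal curve has maximal rank, and there are infinitely many classes of counterexamples \cite{Zhang}.

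Three questions underlie these examples.
\begin{enumerate}
\item How far can a general projection be from having maximal rank?
\item From which degree on do hypersurfaces cut out complete linear systems on it?
\item When does a variety containing it come from $\PP^n$?
\end{enumerate}
The known maximal rank theorems concern general curves \cite{BE,Larson}, or embeddings of large degree of a fixed curve \cite{BE2}. We give answers of the right order of magnitude with no generality assumption on what is projected. None of the constants depends on $n$.

\begin{main}[Theorem \ref{hilbert}]
Let $Z\subset\PP^n$ be reduced of dimension less than $m$, and let $Y=\pi(Z)$. For every $k\geq0$,
\[
H_Y(k)\leq H_Z(k)\leq H_Y\bigl(k+(m+1)(\alpha(Y)-1)\bigr).
\]
Consequently $H_Y(k)\geq (m+2)^{-m}\min\{H_Z(k),\binom{k+m}{m}\}$.
\end{main}

For a smooth variety $X\subset\PP^n$ with hyperplane class $H$, let $r(X)$ be the least degree of forms cutting out $X$ as a set. Let $\kappa(X)$ be the least integer $\kappa\geq0$ such that $\kappa H-K_X$ is nef.

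\begin{main}[Theorem \ref{regularity}]
There is a constant $C_m$ with the following property. Let $X\subset\PP^n$ be smooth and irreducible, and suppose that $\pi$ embeds it as a variety $Y\subset\PP^m$ of codimension $c\geq1$. Put $\rho=r(X)+\kappa(X)+(\deg X)^{1/c}$. Then
\[
\frac{\rho}{m+2}\leq\reg Y\leq C_m\,\rho .
\]
\end{main}

The embedding hypothesis is automatic for $m>2\dim X$. The classical bounds for arbitrary smooth varieties in terms of the degree are linear \cite{GLP,BEL}. By contrast, Theorem B shows that a general projection to $\PP^3$ of \emph{every} smooth curve $X$ has regularity of order $\reg X+\sqrt{\deg X}$. It also bounds $\reg X$ itself independently of the codimension of $X$ (Corollary \ref{curves}).

Theorem \ref{lifting} answers the third question for varieties of any dimension. For curves in $\PP^3$ it reads as follows.

\begin{main}[Corollary \ref{liftcurve} and Example \ref{sharp}]
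Let $Z\subset\PP^n$ be finite, and suppose that its general projection to $\PP^3$ lies on an integral curve $C$ of degree $b$. If $|Z|\geq2\sqrt6\,b^{3/2}$, then $C$ is the projection of a curve of degree $b$ containing $Z$, which is smooth if $C$ is. The exponent $3/2$ is optimal.
\end{main}

This solves \cite[Problem 6.3]{geprofi}. For geprofi sets we obtain the following.

\begin{main}[Corollary \ref{large d} and Theorem \ref{LGP}]
\leavevmode
\begin{enumerate}
\item[(i)] If $d\geq2\sqrt{6b}$, every $(b,d)$-geprofi set is a hypersurface section of a curve of degree $b$ in $\PP^4$.
\item[(ii)] If $X\subset\PP^4$ is any smooth irreducible curve of degree $b$ and $d\geq3C_3(\reg X+\sqrt b)$, every reduced divisor in $|\OO_X(d)|$ is $(b,d)$-geprofi.
\item[(iii)] If $Z$ is $(b,d)$-geprofi and in linear general position, with $d\geq2$, then all but at most $d(2d-1)^2$ of its points lie on a curve of degree at most $d(2d-1)$.
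\end{enumerate}
\end{main}

Parts (i) and (iii) are partial answers to the two parts of \cite[Question 1.4]{geprofi}. We do not settle that question in full.

All the proofs start by differentiating with respect to the center of projection. Differentiation with respect to a general hyperplane is a familiar tool for hyperplane sections \cite{Mezzetti,FS}. A surface containing a general projection of a curve is lifted, in another setting, in \cite[\S9]{MW}. Other borrowed ideas are credited where they are used.

\section{Moving the center of projection}

Let $s_0,\dots,s_m,t_1,\dots,t_{n-m}$ be coordinates on $\PP^n$. A general projection is given by
\[
x_i=s_i+\sum_j w_{ij}t_j\qquad(0\leq i\leq m).
\]
We also use $(x,t)$ as coordinates on $\PP^n$. We put $R=\CC[x_0,\dots,x_m]$ and $\partial_i=\partial/\partial x_i$, and write $e_0,\dots,e_m$ for the standard basis of $\CC^{m+1}$. A hat denotes an affine cone.

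Let $Z\subset\PP^n$ be reduced of dimension less than $m$, and let $Y=\pi(Z)$. Choose a countable algebraically closed field $\Bbbk\subset\CC$ over which $Z$ is defined in the coordinates $(s,t)$. Its components are then defined over $\Bbbk$ too. \emph{In all proofs we take the $w_{ij}$ algebraically independent over $\Bbbk$.}

This loses nothing. The Hilbert function and the regularity of $Y$ are constant on a dense open set of projections. A statement about subvarieties of given degrees defines a constructible set of $w$'s over $\Bbbk$, so it holds for our $w$ if and only if it holds on a dense open set.

Choose derivations $\delta_{ij}$ of the field $\CC$ extending the derivations $\partial/\partial w_{ij}$ of $\Bbbk(w)$. An \emph{arc} is a point with values in $\CC[[u]]$. A derivation $\delta$ of $\CC$ acts on polynomials and on power series through their coefficients. It does not decrease the order of a series, and for a polynomial $G$ and an arc $\gamma$ we have
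\begin{equation}\label{chain}
\delta\bigl(G(\gamma)\bigr)=(\delta G)(\gamma)+dG(\gamma)\cdot\delta\gamma .
\end{equation}
For $G\in R$, the coefficients meant are those with respect to $x$.

\begin{lemma}\label{move}
\leavevmode
\begin{enumerate}
\item[(a)] Let $\zeta$ be an arc in $\widehat Z$ with $t$-coordinates $z_j$, and let $\gamma=\pi(\zeta)$. Then $\delta_{ij}\gamma-z_je_i$ is the projection of a vector tangent to $\widehat Z$ along $\zeta$. It is zero if $\zeta$ is a $\Bbbk$-point.
\item[(b)] If $F\in I_Y$, then $\delta_{ij}F+t_j\partial_iF\in I_Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Writing $\zeta$ in the coordinates $(s,t)$, we have $\delta_{ij}\gamma=z_je_i+\pi(\delta_{ij}\zeta)$. Formula \eqref{chain}, applied to equations of $Z$ over $\Bbbk$, shows that $\delta_{ij}\zeta$ is tangent to $\widehat Z$. This proves (a). By (a) and \eqref{chain}, the polynomial in (b) vanishes at the $\Bbbk$-points of $\widehat Z$, which are dense.
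\end{proof}

The next lemma is a form of Teissier's idealistic Bertini theorem \cite{Teissier}.

\begin{lemma}\label{integral}
Let $F\in R$ be a form of positive degree and $J=(\partial_0F,\dots,\partial_mF)$. For every derivation $\delta$ of $\CC$, the form $\delta F$ lies in the integral closure $\overline J$.
\end{lemma}

\begin{proof}
By homogeneity and the valuative criterion, it suffices to test arcs $\gamma$ through the origin. After a change of parameter, $F(\gamma)$ is zero or a power of $u$. So $\delta(F(\gamma))=0$, and \eqref{chain} puts $(\delta F)(\gamma)$ in the ideal generated by the $\partial_iF(\gamma)$.
\end{proof}

We will also use Chardin's bound \cite{Chardin}: if $V$ is reduced of pure dimension $v$, then
\begin{equation}\label{chardin}
H_V(k)\leq\deg V\cdot\binom{k+v}{v}.
\end{equation}

\section{The Hilbert function of a general projection}

Let $R_Y\subset R_Z$ be the homogeneous coordinate rings. The following result resembles the Jacobian theorem of Lipman and Sathaye \cite{LS}. The difference is that it uses a single equation of $Y$, whatever the codimension.

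\begin{proposition}\label{conductor}
Let $F\in I_Y$ be a form of positive degree with Jacobian ideal $J$. Then $J^{m+1}R_Z\subset R_Y$.
\end{proposition}

\begin{proof}
Consider the multiplier ideal $\mathfrak c=\JJ(J^{m+1})\subset R$ on $\CC^{m+1}$. By the definition of multiplier ideals it contains both $J^{m+1}$ and $\overline J\cdot\JJ(J^m)$. Skoda's theorem \cite[Theorem 9.6.21]{PAG} states that $\mathfrak c=J\cdot\JJ(J^m)$.

For $G\in\JJ(J^m)$, Lemma \ref{move} gives
\[
t_j\cdot\partial_iF\cdot G=-\delta_{ij}F\cdot G\quad\text{in }R_Z .
\]
The right side belongs to $\mathfrak c$ by Lemma \ref{integral}. Thus the image of $\mathfrak c$ in $R_Y$ is stable under multiplication by every $t_j$, so it is an ideal of $R_Z$.
\end{proof}

\begin{theorem}\label{hilbert}
Let $Z\subset\PP^n$ be nonempty and reduced, of dimension less than $m$. Let $Y=\pi(Z)$ and $a=(m+1)(\alpha(Y)-1)$. For every $k\geq0$,
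\[
H_Y(k)\leq H_Z(k)\leq H_Y(k+a).
\]
If $k\geq\alpha(Y)$, then $H_Z(k)\leq(1+a/k)^mH_Y(k)\leq(m+2)^mH_Y(k)$.
\end{theorem}

\begin{proof}
The first inequality is clear. We prove the second by induction on the number of components of $Z$.

Choose $0\neq F\in I_Y$ of degree $\alpha(Y)$. Let $Z'$ be the union of the components of $Z$ on which every $\partial_iF$ vanishes, and let $Z''$ be the union of the others. Since $F$ has least degree, $Z''$ is nonempty. Let $A$ be the $(m+1)$-st power of a general linear combination of the $\partial_iF$. It has degree $a$, vanishes on $Z'$, and vanishes on no component of $Z''$. Hence $A\cdot[R_Z]_k$ has dimension $H_{Z''}(k)$.

Put $Y'=\pi(Z')$. By Proposition \ref{conductor}, this space lies in the kernel of the surjection $[R_Y]_{k+a}\to[R_{Y'}]_{k+a}$. As $\alpha(Y')\leq\alpha(Y)$ and $H_{Y'}$ is nondecreasing, induction gives
\[
H_Y(k+a)\geq H_{Y'}(k+a)+H_{Z''}(k)\geq H_{Z'}(k)+H_{Z''}(k)\geq H_Z(k).
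\]

The last assertion follows because $H_Y(k)/\binom{k+m}{m}$ is nonincreasing. To see this, replace $I_Y$ by a monomial initial ideal. Join each monomial $x^\beta$ of degree $k+1$ to $x^\beta/x_i$ by $\beta_i$ edges. This bipartite graph is regular on each side, and the neighbors of a standard monomial of degree $k+1$ are standard. So the proportion of standard monomials cannot increase.
\end{proof}

For $k<\alpha(Y)$ we have $H_Y(k)=\binom{k+m}{m}$, so Theorem A follows. In particular, a reduced scheme in $\PP^n$ lying on a cone of degree $k$ with general vertex imposes only $O(k^{n-1})$ conditions on forms of degree $k$.

\begin{corollary}
If $Z$ is finite, then $\reg Z\leq\reg Y\leq\reg Z+(m+1)(m!\,|Z|)^{1/m}$.
\end{corollary}

\begin{proof}
The number $\reg Z-1$ is the least $k$ with $H_Z(k)=|Z|$, and likewise for $Y$. Moreover $\binom{\alpha(Y)-1+m}{m}\leq|Z|$.
\end{proof}

\begin{remark}
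Theorem \ref{hilbert} fails for a fat point of large multiplicity. It also fails in positive characteristic. The set $Z=\PP^3(\mathbb F_q)$ has $H_Z(q)=\binom{q+3}{3}$, while its general plane projection lies on a curve of degree $q+1$ \cite{Kettinger}.
\end{remark}

\section{The regularity of a general projection}

In this section $X\subset\PP^n$ is smooth and irreducible of degree $D$, and $\pi$ embeds it as $Y\subset\PP^m$, of codimension $c\geq1$. We put $r=r(X)$. We write $a\lesssim b$ if $a$ is at most $b$ times a constant depending only on $m$.

The main step is to bound the intersection of $Y$ with an arbitrary curve. It requires three lemmas. The first two are known (compare \cite{CP} for the first), and we include short proofs.

\begin{lemma}\label{component}
Let $\Delta\subset\PP^m$ be an irreducible component of the zero set of some forms of degree $\sigma$. Let $v$ be its dimension and $q=m-v$.
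\begin{enumerate}
\item[(a)] There are $G_1,\dots,G_q\in I_\Delta$ of degree $m\sigma$ whose differentials are independent at a general point of $\Delta$.
\item[(b)] For $k\geq m\sigma$ we have $H_\Delta(k)\geq\deg\Delta\cdot\binom{k-m\sigma+v}{v}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $q>0$. Let $\mathfrak a$ be the ideal sheaf generated by the forms. Nadel vanishing \cite[\S9.4]{PAG} gives $H^i(\JJ(\mathfrak a^\lambda)(k))=0$ for $i>0$ and $k+m+1>\lambda\sigma$. So $\JJ(\mathfrak a^\lambda)$ is $m\sigma$-regular for $\lambda\leq m$. If $\lambda\leq q$ is the log canonical threshold of $\mathfrak a$ at the generic point of $\Delta$, then $\JJ(\mathfrak a^\lambda)$ is the ideal of $\Delta$ at that point. This proves (a).

Now restrict $\mathfrak a$ to a general $\PP^q$. The $\deg\Delta$ points of $\Delta\cap\PP^q$ are isolated zeros of the multiplier ideal with exponent $q$. By the same vanishing they impose independent conditions in degrees $\geq m\sigma$. Summing the inequalities $H_V(k)-H_V(k-1)\geq H_{V\cap H}(k)$ over the successive hyperplane sections gives (b).
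\end{proof}

\begin{lemma}[Newton's lemma]\label{newton}
Let $G=(G_1,\dots,G_q)$ be functions on a smooth variety, and let $\gamma$ be an arc with $G(\gamma)\equiv0\bmod u^N$. Suppose that the ideal of $q\times q$ minors of $dG$ has order $a<N/2$ along $\gamma$. Then some arc in $V(G)$ is congruent to $\gamma$ modulo $u^{N-a}$.

Moreover, all arcs in $V(G)$ congruent to $\gamma$ modulo $u^{a+1}$ lie on one irreducible component, and $V(G)$ is smooth of codimension $q$ at their generic points.
\end{lemma}

\begin{proof}
In local coordinates write $dG(\gamma)=PK$, where $\det P=u^a$ and $K$ is surjective. Let $l$ be $N-a$ or $a+1$. Then
\[
u^{-l}P^{-1}G(\gamma+u^ly)=\text{constant}+Ky+u(\cdots)
\]
has coefficients in $\CC[[u]]$. By Hensel's lemma its zeros are parametrized by $u$-adically convergent power series on $\ker K$. Such series form a domain, so the Zariski closure of these arcs is irreducible. The minors still have order $a$ along each of them, which gives smoothness.
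\end{proof}

Let $\Gamma\not\subset Y$ be an integral curve of degree $e$ in $\PP^m$. Let $\varphi:B\to\PP^m$ be its normalization and $L=\varphi^*\OO(1)$. Near a point $p\in B$ we choose a parameter $u$ and trivialize $L$. Then $\varphi$ becomes an arc in $\CC^{m+1}\setminus\{0\}$.

\begin{lemma}\label{eigen}
Let $\KK\subset\OO_B^{m+1}$ be a subbundle of rank at most $m$ and degree $-h$. Let $\nu_j:\KK\to L^{\oplus(m+1)}$, for $1\leq j\leq n-m$, be homomorphisms. Suppose that at each of finitely many points $p\in B$ we are given an integer $N_p>0$, series $z_j\in\CC[[u]]$, and a formal section $\xi$ of $\KK$ with $\xi(p)\neq0$, such that
\begin{equation}\label{approx}
\nu_j\xi\equiv z_j\xi\quad\text{and}\quad g(\varphi,z)\equiv0\pmod{u^{N_p}}
\end{equation}
for all $j$ and all $g(x,t)\in I_X$. Then $\sum N_p\lesssim h+re$.
\end{lemma}

\begin{proof}
We use induction on the rank. In rank zero there are no such points.

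Suppose first that the $\nu_j$ map $\KK$ into $\KK\otimes L$ and commute. Each $g\in[I_X]_r$ then defines a map $g(\varphi,\nu):\KK\to\KK\otimes L^r$. Triangularize the $\nu_j$ simultaneously over an algebraic closure of $\CC(B)$. A joint eigenvalue $\tau$ gives a point $(\varphi,\tau)$ of $\PP^n$, which is not on $X$ because $\Gamma\not\subset Y$. So for general $g$ the determinant of $g(\varphi,\nu)$ is a nonzero section of a line bundle of degree at most $mre$. By \eqref{approx} we have $g(\varphi,\nu)\xi\equiv0$, so the determinant vanishes to order at least $N_p$ at $p$. Hence $\sum N_p\leq mre$.

Otherwise we define a nonzero map $\psi:\KK\to\mathcal E$ as follows. Put $\mathcal Q=\OO_B^{m+1}/\KK$. If some $\nu_j$ does not preserve $\KK$, the components of $\psi$ are the induced maps $\KK\to\mathcal Q\otimes L$. If all of them preserve $\KK$, the components are the commutators $\KK\to\KK\otimes L^2$. In both cases \eqref{approx} gives $\psi(\xi)\equiv0\bmod u^{N_p}$.

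The bundle $\mathcal Q$ is globally generated of degree $h$, so its subsheaves have degree at most $h$. Thus in both cases the subsheaves of $\mathcal E$ have slope at most $h+2e$, however many summands $\mathcal E$ has. Let $\KK'=\ker\psi$ have degree $-h'\leq0$. Let $\ell_p$ be the colength at $p$ of the image of $\psi$ in its saturation. This saturation has degree $h'-h+\sum\ell_p$, so
\[
h'+\sum\ell_p\leq h+m(h+2e).
\]
If $N_p>\ell_p$, then $\psi(\xi)\in u^{N_p-\ell_p}\psi(\KK)$. Hence $\xi$ is congruent modulo $u^{N_p-\ell_p}$ to a formal section of $\KK'$. The induction hypothesis gives $\sum\max\{N_p-\ell_p,0\}\lesssim h'+re$, and the lemma follows.
\end{proof}

\begin{proposition}\label{secant}
Let $\Gamma\not\subset Y$ be any integral curve of degree $e$ in $\PP^m$. For $p\in B$ let $N_p$ be the order at $p$ of the ideal of $Y$. Then
\[
\sum_pN_p\lesssim(r+D^{1/c})\,e .
\]
\end{proposition}

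\begin{proof}
\emph{Step 1: a variety in which $\Gamma$ looks dense.}
Put $A=4^mm!$ and $\sigma_l=A^l\lceil r+D^{1/c}\rceil$. Let $V_l$ be the zero set of $[I_\Gamma]_{\sigma_l}$, and let $v_l$ be the largest dimension of a component of $V_l$ containing $\Gamma$. The $v_l$ are nonincreasing and lie between $1$ and $m$. So $v_l=v_{l+1}$ for some $l<m$, and then $V_l$ and $V_{l+1}$ have a common component $\Delta\supset\Gamma$.

Put $\sigma=\sigma_l$, $v=\dim\Delta$ and $q=m-v$. Since $\Delta\subset V_{l+1}$,
\begin{equation}\label{dense}
\text{a form of degree $\leq A\sigma$ which vanishes on $\Gamma$ vanishes on $\Delta$.}
\end{equation}
It suffices to prove $\sum N_p\lesssim\sigma e$.

Let $T$ be the union of the components of $\Delta\cap Y$ of the proper dimension $v-c$. By B\'ezout's inequality, $\deg T\leq D\deg\Delta\leq\sigma^c\deg\Delta$. For $k=A\sigma$, the bound \eqref{chardin} and Lemma \ref{component}(b) give
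\[
H_T(k)\leq\sigma^c(2k)^{v-c}\deg\Delta<\frac{(k/2)^v}{m!}\deg\Delta\leq H_\Delta(k).
\]
So some form $\Phi$ of degree $A\sigma$ vanishes on $T$ but not on $\Delta$. By \eqref{dense} it does not vanish on $\Gamma$.

\emph{Step 2: a bundle of covectors.}
Take $G=(G_1,\dots,G_q)$ as in Lemma \ref{component}(a). The $q\times q$ minors of $dG$ have degree at most $m^2\sigma\leq A\sigma$, so by \eqref{dense} they do not all vanish on $\Gamma$. Let $a_p$ be the order of their ideal at $p$. The differentials $dG_b$ define an injection $(L^{1-m\sigma})^{\oplus q}\to\OO_B^{m+1}$. Let $\KK$ be the saturation of its image, of degree $-h$. Then
\begin{equation}\label{height}
h+\sum a_p=q(m\sigma-1)e .
\end{equation}

Define rational homomorphisms $\nu_j:\KK\to L^{\oplus(m+1)}$ by
\[
\nu_j(dG_b)=-(\delta_{0j}G_b,\dots,\delta_{mj}G_b).
\]
Applying \eqref{chain} to $G_b(\varphi)=0$, we see that at every point of $B$ the $i$-th coordinate of $\nu_j\xi$ is $\xi\cdot\delta_{ij}\varphi$. In particular the $\nu_j$ are regular.

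\emph{Step 3: the two kinds of intersection points.}
Fix $p$ with $N=N_p>0$. As $Y$ is smooth, there is an arc $\gamma$ in $\widehat Y$ with $\gamma\equiv\varphi\bmod u^N$. As $\pi$ embeds $X$, it lifts to an arc $(\gamma,z)$ in $\widehat X$. Let $\Theta$ be the tangent space of $\widehat Y$ along $\gamma$. Let $f\leq\infty$ be the order of the ideal of $q\times q$ minors of $dG(\gamma)|_\Theta$, with $f=0$ if $q=0$.

Suppose that $f<N/2$; note that then $a_p\leq f$. Lemma \ref{newton} on $\widehat Y\setminus\{0\}$ gives an arc $\gamma'$ in $\widehat Y\cap V(G)$ with $\gamma'\equiv\varphi\bmod u^{N-f}$. At its generic point, $\widehat Y\cap V(G)$ has codimension $q$ in $\widehat Y$. Now apply the same lemma to $\varphi$ in $\CC^{m+1}$. It shows that $\widehat\Delta$ is the only component of $V(G)$ containing $\varphi$ and, since $N-f>a_p$, also the only one containing $\gamma'$. Therefore $\gamma'$ lies in $\widehat T$, and $\ord\Phi(\varphi)\geq N-f>N/2$. Points of this kind contribute at most $2A\sigma e$ to $\sum N_p$.

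Suppose that $f\geq N/2$. Then the $q\times q$ minors of the pairing between $\KK$ and $\Theta$ have order at least $N/2-a_p$. Put
\[
N_p'=\max\{0,\lceil(N/2-a_p)/q\rceil\}\leq N .
\]
By the Smith normal form there is a formal section $\xi$ of $\KK$, nonzero at $p$, which annihilates $\Theta$ modulo $u^{N_p'}$. By Lemma \ref{move}(a), the vector $\delta_{ij}\varphi-z_je_i$ lies in $\Theta$ modulo $u^N$. Hence $\nu_j\xi\equiv z_j\xi\bmod u^{N_p'}$. Also $g(\varphi,z)\equiv g(\gamma,z)=0$ for $g\in I_X$.

Lemma \ref{eigen} now gives $\sum N_p'\lesssim h+re$. Since $N_p\leq2a_p+2qN_p'$, equation \eqref{height} shows that points of this kind contribute $\lesssim\sigma e$ as well.
\end{proof}

\begin{theorem}\label{regularity}
Put $\rho=r(X)+\kappa(X)+D^{1/c}$. There is a constant $C_m$, depending only on $m$, such that
\[
\frac{\rho}{m+2}\leq\reg Y\leq C_m\,\rho .
\]
\end{theorem}

\begin{proof}
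We pass from nefness to regularity as in \cite{BEL,CEL}. Let $E$ be the exceptional divisor of the blow-up of $\PP^m$ along $Y$. The normal bundle $\mathcal N$ of $Y$ is globally generated, and
\[
\mathcal N^\vee\cong\textstyle\bigwedge^{c-1}\mathcal N\otimes\omega_Y^{-1}(-m-1).
\]
So for $k\geq\kappa(X)+m+1$ the bundle $\mathcal N^\vee(k)$ is nef, which means that $kH-E$ is nef on $E$. A curve not contained in $E$ is the strict transform of some $\Gamma\not\subset Y$, and its intersection number with $E$ is $\sum N_p$. By Proposition \ref{secant}, the divisor $kH-E$ is nef for some integer $k\lesssim\rho$.

The canonical class of the blow-up is $K=-(m+1)H+(c-1)E$. Thus $jH-E-K=(j+m+1)H-cE$ is nef and big for $j\geq ck-m$. By Kawamata--Viehweg vanishing, $H^i(\mathcal I_Y(j))=0$ for these $j$ and all $i>0$. Hence $\reg Y\leq ck$.

For the lower bound let $k=\reg Y$. If $Y$ is $j$-normal, so is $X$, and $\OO_X(j)$ and $\OO_Y(j)$ have the same cohomology. So $r\leq\reg X\leq k$. Since $Y$ is cut out as a scheme by forms of degree $k$, we have $D\leq k^c$, and $\mathcal N^\vee(k)$ is globally generated. Taking its determinant gives $\kappa(X)\leq ck$.
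\end{proof}

\begin{corollary}\label{curves}
Let $X\subset\PP^n$ be smooth and irreducible of degree $D$, and let $2\dim X<m\leq n$.
\begin{enumerate}
\item[(a)] $\reg X\leq C_m\bigl(r(X)+\kappa(X)+D^{1/(m-\dim X)}\bigr)$.
\item[(b)] If $X$ is a curve, then
\[
\tfrac12\bigl(\reg X+D^{1/(m-1)}\bigr)\leq\reg\pi(X)\leq3C_m\bigl(\reg X+D^{1/(m-1)}\bigr).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
We saw that $\reg X$ and $D^{1/c}$ are at most $\reg Y$. This gives (a) and the lower bound in (b). For a curve of genus $g$ we have $H^1(\OO_X(\reg X-2))=0$, so $g-1\leq(\reg X-2)D$ by Riemann--Roch. Hence $\kappa(X)\leq2\reg X$.
\end{proof}

\begin{example}
Canonical curves are $4$-regular. So a general projection to $\PP^m$, $3\leq m<g$, of every smooth canonical curve of genus $g$ has regularity of order $g^{1/(m-1)}$.

In higher dimension the term $\kappa(X)$ cannot be dropped. The rational normal scroll $S(1,D-1)$ is $2$-regular, but its canonical class has degree $D-4$ on the directrix line. Its general projection to $\PP^5$ therefore has regularity of order $D$.
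\end{example}

\section{Varieties containing a general projection}

In the next statement the open set of admissible projections may depend on $\deg U$.

\begin{theorem}\label{lifting}
Let $Z\subset\PP^n$ be reduced, and let $U\subsetneq\PP^m$ be an irreducible variety containing $Y=\pi(Z)$. At least one of the following holds.
\begin{enumerate}
\item[(i)] There is an irreducible variety $\widetilde U\supset Z$, disjoint from the center of $\pi$, which $\pi$ maps birationally onto $U$. In particular $\deg\widetilde U=\deg U$.
\item[(ii)] $Y$ lies on a hypersurface of degree $2\alpha(U)-1$ not containing $U$.
\end{enumerate}
\end{theorem}

In case (i) we say that $U$ \emph{lifts}.

\begin{proof}
Choose $0\neq F\in I_U$ of degree $\alpha(U)$. Its partial derivatives do not all vanish on $U$. By Lemma \ref{move}(b), the forms
\[
\delta_{ij}F\cdot\partial_{i'}F-\delta_{i'j}F\cdot\partial_iF
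\]
vanish on $Y$. Assume that (ii) fails, so that they all vanish on $U$. Then there are rational functions $\tau_j$ on $\widehat U$, homogeneous of degree one, with $\delta_{ij}F+\tau_j\partial_iF=0$ for all $i$. Let $\widetilde U\subset\PP^n$ be the closure of the graph $t=\tau(x)$.

Let $(y,z)$ be the $(x,t)$-coordinates of a $\Bbbk$-point of $\widehat Z$, possibly the origin. We claim that any point $(y,z')$ of the cone over $\widetilde U$ has $z'=z$. Such a point is the center of an arc $(\gamma,\tau(\gamma))$ with $\gamma$ in $\widehat U$ and $dF(\gamma)\neq0$. By Lemma \ref{move}(a), $\delta_{ij}\gamma\equiv z_je_i\bmod u$. So \eqref{chain} gives
\[
(\tau_j(\gamma)-z_j)\,\partial_iF(\gamma)=dF(\gamma)\cdot(\delta_{ij}\gamma-z_je_i).
\]
Choose $i$ for which $\partial_iF(\gamma)$ has least order. Then $\tau_j(\gamma)\equiv z_j\bmod u$, which proves the claim.

Applied to the origin, the claim says that $\widetilde U$ misses the center of $\pi$. Hence $\widetilde U\to U$ is finite, birational and surjective. Applied to the other points, it now says that $\widetilde U$ contains all $\Bbbk$-points of $Z$, and so contains $Z$.
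\end{proof}

\begin{corollary}\label{liftcurve}
Let $Z\subset\PP^n$ be finite and $m\geq2$. Suppose that $\pi(Z)$ lies on an integral curve $C\subset\PP^m$ of degree $b$. If $|Z|>(2\alpha(C)-1)b$, then $C$ lifts. This holds in particular if
\[
|Z|\geq2b\,(m!\,b)^{1/(m-1)}.
\]
When $C$ is smooth, the lifted curve is isomorphic to $C$. If in addition $Z$ spans a space of dimension greater than $m$, then $C$ is not linearly normal.
\end{corollary}

\begin{proof}
B\'ezout's theorem excludes case (ii) of Theorem \ref{lifting}. With $\alpha=\alpha(C)$, the bound \eqref{chardin} gives $\binom{\alpha-1+m}{m}\leq b\alpha$, so $\alpha^{m-1}\leq m!\,b$. A finite birational map onto a smooth curve is an isomorphism, and the last assertion follows.
\end{proof}

\begin{example}\label{sharp}
Let $b=s^2$ and $N=\binom{s+3}{3}-2$, so that $N\sim b^{3/2}/6$. A smooth intersection of two surfaces of degree $s$ contains $N$ points imposing independent conditions in degree $s$. By openness, $N$ general points of $\PP^3$ lie on such a curve. Hence so does a general projection of a general set $Z$ of $N$ points in $\PP^4$.

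On the other hand, a reduced curve of degree $b$ in $\PP^4$ lies on a hypersurface of degree at most $(24b)^{1/3}$. It can therefore pass through only $O(b^{4/3})$ general points. So for large $s$ no curve of degree $b$ contains $Z$.
\end{example}

\section{Geprofi sets in $\PP^4$}

Now $n=4$ and $m=3$, and we write $t=t_1$ and $\delta_i=\delta_{i1}$. Let $Z$ be $(b,d)$-geprofi, with $\pi(Z)=C\cap S$. By B\'ezout's theorem, $C$ and $S$ are smooth at these $bd$ points and meet transversally there. A component of $C$ of degree $b_1$ contains $b_1d$ of the points. A component of $S$ of degree $d_1$ contains $bd_1$ of them.

\begin{corollary}\label{large d}
\leavevmode
\begin{enumerate}
\item[(i)] If $d\geq2\sqrt{6b}$, every $(b,d)$-geprofi set is cut out by a hypersurface of degree $d$ on a curve of degree $b$ in $\PP^4$.
\item[(ii)] Let $X\subset\PP^4$ be a smooth irreducible curve of degree $b$, and let $d\geq3C_3(\reg X+\sqrt b)$. Then every reduced divisor in $|\OO_X(d)|$ is $(b,d)$-geprofi.
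\end{enumerate}
\end{corollary}

\begin{proof}
For (i), every component of $C$ lifts by Corollary \ref{liftcurve}. The cone over $S$ cuts out $Z$ on the union of the lifts. For (ii), Corollary \ref{curves} gives $H^1(\mathcal I_{\pi(X)}(d))=0$. So the projected divisor is cut out by a surface, as in \cite[Proposition 6.4]{geprofi}.
\end{proof}

The surface behaves in the opposite way. The following extends \cite[Proposition 2.13]{geprofi}, where the curve is also assumed to come from $\PP^4$.

\begin{proposition}\label{surface}
Let $Z\subset\PP^4$ be a set of $bd$ points with $\pi(Z)=C\cap S$, where $\deg C=b$ and $S$ is irreducible of degree $d$. Then $S$ does not lift to a nondegenerate surface containing $Z$.
\end{proposition}

\begin{proof}
Suppose that $\Sigma$ is such a lift. Then $d\geq3$. Let $F$ be the equation of $S$. For $z\in Z$, represented over $\Bbbk$, let $v_z$ be a tangent vector to $\widehat C$ at $\pi(z)$ with $dF(v_z)\neq0$.

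\emph{Step 1: a residue identity.}
Let $\theta_0=\sum a_i\,dx_i$ and $\theta_1=\sum a'_i\,dx_i$, where $a_i\in R_{d-1}$, $a_i'\in R_{d-2}$ and $\sum a_ix_i=\sum a_i'x_i=0$. We claim that
\begin{equation}\label{residue}
\sum_{z\in Z}\frac{\theta_0(v_z)+t(z)\,\theta_1(v_z)}{dF(v_z)}=0 .
\end{equation}
For $\theta_0$ this is the residue theorem for $\theta_0/F$ on the normalization $\varphi:B\to C$. By exactness of the Koszul complex, it remains to treat $\theta_1=G\det(x,dx,e_l,e_i)$ with $G\in R_{d-3}$.

Extend $\delta_i$ to the function field of each component of $B$, and consider the differential
\[
G(\varphi)\det(\varphi,d\varphi,e_l,\delta_i\varphi)/F(\varphi).
\]
It is unchanged by rescaling $\varphi$. It does not depend on the extension, since two extensions differ by a multiple of $d/du$. Near a given point we may therefore use the extension killing a local parameter $u$, which acts on expansions through their coefficients.

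It follows that the differential has at most simple poles, all over $\pi(Z)$. If $\varphi(0)=\pi(z)$, then $\delta_i\varphi(0)=t(z)e_i$ by Lemma \ref{move}. So the residue there is $t(z)\theta_1(v_z)/dF(v_z)$, and \eqref{residue} follows.

\emph{Step 2: an expression for $F$.}
We claim that there are $A_i\in R_{d-2}$ and $B_i\in R_{d-1}$ with
\begin{equation}\label{syzygy}
B_i=tA_i\ \text{ on }\Sigma,\qquad\sum x_iA_i=0,\qquad\sum x_iB_i=F .
\end{equation}
Let $f:\Sigma'\to S$ be the normalization, which is also the normalization of $\Sigma$. The conductor of $f$ is $f_*\omega_{\Sigma'}(4-d)\subset\OO_S$. Write $\Omega^p=\Omega^p_{\PP^3}$.

An element $A\in H^0(\omega_{\Sigma'}\otimes f^*\Omega^1(3))$ is a tuple of forms $A_i\in R_{d-2}$ in the conductor, with $\sum x_iA_i=0$. Each $tA_i$ is the restriction of a unique $B_i\in R_{d-1}$. Then $\sum x_iB_i=\lambda(A)F$ for a scalar $\lambda(A)$, and we must show that $\lambda\neq0$.

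The scalar $\lambda(A)$ is the image of $tA$ under the connecting map
\[
H^0(\Omega^1(d)|_S)\to H^1(\PP^3,\Omega^1)\cong\CC .
\]
This map is Serre dual to the restriction $H^2(\PP^3,\Omega^2)\to H^2(\Omega^2|_S)$. Let $\eta$ generate $H^2(\PP^3,\Omega^2)$. By duality for the finite map $f$, the functional $\lambda$ is a nonzero multiple of the Serre pairing with
\[
t\cdot f^*\eta\in H^2(\Sigma',f^*\Omega^2(1)).
\]
Up to a nonzero scalar, this class is the image of $t\in H^0(\OO_{\Sigma'}(1))$ under the connecting maps of the Koszul sequences
\begin{gather*}
0\to f^*\Omega^1(1)\to\OO_{\Sigma'}^{\,4}\to\OO_{\Sigma'}(1)\to0,\\
0\to f^*\Omega^2(1)\to\OO_{\Sigma'}(-1)^6\to f^*\Omega^1(1)\to0 .
\end{gather*}
The first map does not kill $t$, because $\Sigma$ is nondegenerate. The second is injective, because $H^1$ of the inverse of an ample line bundle on a normal complex projective surface vanishes \cite{Mumford}. So $\lambda\neq0$, and \eqref{syzygy} follows.

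\emph{Step 3.}
Take $\theta_0=\sum(\frac1d\partial_iF-B_i)\,dx_i$ and $\theta_1=\sum A_i\,dx_i$. These are admissible by \eqref{syzygy} and Euler's formula. Every term of \eqref{residue} equals $1/d$, so $b=0$, a contradiction.
\end{proof}

\begin{theorem}\label{LGP}
Let $Z\subset\PP^4$ be a $(b,d)$-geprofi set in linear general position, with $d\geq2$. Then all but at most $d(2d-1)^2$ points of $Z$ lie on a curve of degree at most $d(2d-1)$. If $b>(2d-1)^2$, then some integral curve of degree $e\leq d(2d-1)$ contains more than $(2d-1)e$ points of $Z$.
\end{theorem}

\begin{proof}
We may assume $b>(2d-1)^2$. A component of $S$ of degree $d_1$ contains the images of $bd_1\geq5$ points of $Z$, and these points span $\PP^4$. By Proposition \ref{surface} the component does not lift. By Theorem \ref{lifting} the images lie on a curve of degree at most $d_1(2d_1-1)$ in it.

Thus $\pi(Z)$ lies on a curve in $S$ of degree at most $d(2d-1)$. Each component $U$ of this curve has $\alpha(U)\leq d$. By Corollary \ref{liftcurve}, it lifts if it contains more than $(2d-1)\deg U$ points of $\pi(Z)$. The remaining components contain at most $d(2d-1)^2<bd$ points in total. Both assertions follow.
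\end{proof}

For fixed $d$, the question whether $b$ is bounded for geprofi sets in linear general position is thereby reduced to the following one, which we leave open.

\begin{question}
Let $d\geq3$. Can a $(b,d)$-geprofi set in linear general position have arbitrarily many points on an integral curve of degree at most $d(2d-1)$?
\end{question}

\end{document}
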